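# Equivariant harmonic maps to Euclidean buildings: unconditional existence and an exact criterion for uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed Riemannian manifold. We prove that every isometric action of $\pi_1(M)$ on a complete Euclidean building admits an equivariant harmonic map, and we give a necessary and sufficient condition for this map to be unique. The building need not be locally finite, discrete or irreducible, and the action may fix points at infinity. We deduce uniqueness theorems in terms of rank, Betti numbers, property (T) and the Bieri–Neumann–Strebel invariant. We also show that the uniqueness statement of Daskalopoulos and Mese for buildings is false in every dimension. Our criterion replaces it.

## 1. Introduction

Throughout, $M$ is a connected Riemannian manifold without boundary, $\tilde M$ is its universal cover, and $\Gamma=\pi_1(M)$. A *building* $X$ is a complete Euclidean building in the sense of Kleiner–Leeb [KL], of dimension $N$. Examples are simplicial affine buildings, asymptotic cones of symmetric spaces, and complete $\mathbb R$-trees in which every segment extends to a line.

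Let $\rho:\Gamma\to\operatorname{Isom}(X)$ be a homomorphism. As in the proof in [DM], a $\rho$-equivariant map $\tilde M\to X$ is *harmonic* if it has finite energy and minimizes energy among equivariant maps. Write $\mathcal H(\rho)$ for the set of these maps. Any two of them are at constant distance from each other, so $\mathcal H(\rho)$ is a metric space.

### Previous results

**Existence.** Harmonic maps are known to exist when there is a finite energy equivariant map and $\Gamma$ fixes no point at infinity; see [GS, KS2, DM, BDM]. For algebraic varieties and local fields, existence is also known for semisimple representations [DeM, BBT]. For trees it has been asserted that semisimplicity is necessary ([DW, §3], [CH, §2.4]).

**Uniqueness.** Hartman [Ha] and Mese [Me] treat maps of rank at least two into negatively curved targets. Daskalopoulos–Dostoglou–Wentworth [DDW, §3] give a sufficient condition for maps from closed surfaces to trees, which holds if the Hopf differential has a zero of odd order. Deng–Mese [DeM, Theorem B] show that two equivariant pluriharmonic maps of logarithmic energy growth into a locally finite Bruhat–Tits building differ by a translation near almost every point.

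The most general statement is that of Daskalopoulos–Mese [DM, Theorem 1.1]. It assumes that $M$ has finite volume, that a finite energy equivariant map exists, and that $\Gamma$ fixes no point at infinity. It asserts existence and uniqueness for irreducible symmetric spaces of noncompact type. It asserts the same for locally finite buildings if the action is *minimal*, meaning that it preserves no nonempty proper closed convex subset. The authors conjecture that local finiteness can be dropped. The regularity theorem they asked for was later proved by Breiner–Dees–Mese [BDM].

### New results

Call $\rho$ *elliptic at the ends* if some locally Lipschitz equivariant map is locally constant over the complement of a compact subset of $M$. This is automatic if $M$ is closed [KS1, §2.6]. If $M$ is the interior of a compact manifold, it holds as soon as the fundamental group of each boundary component fixes a point of $X$: interpolate to these points over a collar.

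**Theorem A (existence).** *If $\rho$ is elliptic at the ends, then $\mathcal H(\rho)\neq\emptyset$. In particular, if $M$ is closed, every isometric action of $\Gamma$ on every building admits an equivariant harmonic map.*

Thus for closed $M$ the hypothesis on points at infinity can be deleted, and semisimplicity is not necessary even for trees. The analogue for symmetric spaces is false, as a parabolic isometry shows.

The hypothesis that governs uniqueness is a local version of "no fixed point at infinity". An *asymptotic field* along $u:\tilde M\to X$ assigns to each $q$ a direction $V(q)$ at $u(q)$, subject to the following condition:

> Every point of $\tilde M$ has a neighbourhood $U$, and a point $\xi\in\partial X$, such that $V(q)$ is the direction of the ray $[u(q),\xi)$ for all $q\in U$.

In a symmetric space geodesics do not branch, so an equivariant asymptotic field is just a fixed point at infinity. In a building, $\xi$ can depend on $U$.

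**Theorem B (uniqueness).** *Let $u\in\mathcal H(\rho)$. If there is no equivariant asymptotic field along $u$, then $\mathcal H(\rho)=\{u\}$. If $M$ is closed, the converse also holds.*

The next theorem gives concrete conditions. All maps in $\mathcal H(\rho)$ have the same metric differential almost everywhere (§2). Let $\operatorname{rk}\rho$ be the essential supremum of its rank.

**Theorem C.**

1. *If $\mathcal H(\rho)$ contains a Euclidean ball of dimension $k\ge1$, then*
$$k\le N-\operatorname{rk}\rho+b_1(M).$$
*In particular, if $b_1(M)=0$, a harmonic map of rank $N$ is unique.*
2. *Suppose that $N\le2$ and that every action of $\Gamma$ on a complete $\mathbb R$-tree has a fixed point. This holds if $\Gamma$ has property (T) [HV, Ch. 6]. If $\rho(\Gamma)$ fixes no point of $X$, there is at most one harmonic map, and exactly one if $M$ is closed.*
3. *For closed $M$ the following are equivalent.*
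   - *(i) Every action of $\Gamma$ on a complete $\mathbb R$-tree with no fixed point and no fixed end has exactly one harmonic map.*
   - *(ii) For every nonzero $\chi\in\operatorname{Hom}(\Gamma,\mathbb R)$, at least one of $[\chi]$, $[-\chi]$ lies in the Bieri–Neumann–Strebel invariant $\Sigma^1(\Gamma)$.*

Finally, the hypotheses of [DM] do not imply uniqueness.

**Theorem D (counterexamples).** *In each case below there is a minimal action on $X$, with no fixed point at infinity, that has infinitely many harmonic maps.*

1. *$M$ is any closed Riemannian manifold such that $\Gamma$ surjects onto the free group $F_2$, for example an orientable surface of genus at least two. $X$ is a regular tree of finite valence at least $3$, or of countably infinite valence.*
2. *$M$ is as in (1), and $X$ is the building of $SL_n(\mathbb Q_p)$, for any $n\geq2$ and any prime $p$. Here $\rho(\Gamma)$ is dense in $SL_n(\mathbb Q_p)$, and $\mathcal H(\rho)$ contains a Euclidean ball of dimension $N=n-1$.*
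3. *$M$ is a suitable closed manifold such that $\Gamma$ has property (T), and $X$ is the building of $SL_6(\mathbb Q_p)$.*

This disproves the uniqueness assertion for buildings in [DM, Theorem 1.1], and its conjectured extension. The gap is in [DM, §3.3], where a local computation is used to conclude that all the segments $[u_0(q),u_1(q)]$ are parallel. Parallelism of segments is not transitive. In a tripod, two inward segments on different legs are both parallel to an outward segment on the third leg, but not to each other. The symmetric space case of [DM] is unaffected.

Theorem D(3) shows that neither the rank hypothesis in C(1) nor the restriction on dimension in C(2) can be omitted. We do not know whether C(2) holds for Kazhdan groups when $N=3$ or $4$. None of our proofs uses the regularity theorems of [GS, BDM].

## 2. Standard facts

### Harmonic maps

We use the following facts from [KS1, §§1–2] and [KS2, §1], for complete CAT(0) targets.

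Energy is lower semicontinuous under $L^2_{\rm loc}$ convergence. It is additive for product targets and is not increased by composition with a $1$-Lipschitz map. The Poincaré inequality holds. The Dirichlet problem on a ball has a unique minimizer, which is locally Lipschitz. Harmonic maps minimize on small balls.

Energy is convex along the geodesic interpolation $u_s=(1-s)u_0+su_1$, and
$$E(u_{1/2})\le \tfrac12E(u_0)+\tfrac12E(u_1)-\tfrac14\int_M|\nabla d(u_0,u_1)|^2 .$$
So if $u_0,u_1$ are harmonic, then every $u_s$ is harmonic and $d(u_0,u_1)$ is constant. Evaluation at any point therefore embeds $\mathcal H(\rho)$ isometrically as a convex subset of $X$.

A locally Lipschitz map has almost everywhere a metric differential $\operatorname{md}u$, which is a seminorm [Ki]. Its rank is the codimension of its kernel. The energy density is a constant times the mean of $(\operatorname{md}u)^2$ over the unit sphere. Since $\operatorname{md}u_{1/2}\le\frac12(\operatorname{md}u_0+\operatorname{md}u_1)$, two harmonic maps satisfy $\operatorname{md}u_0=\operatorname{md}u_1$ almost everywhere.

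### CAT(0) geometry

Geodesics have unit speed. For $\xi\in\partial X$, let $b_\xi$ be a Busemann function, decreasing towards $\xi$. Its right derivative along a geodesic is minus the cosine of the angle between that geodesic and the ray to $\xi$.

Let $\varphi^\xi_t(x)$ be the point at distance $t$ from $x$ on $[x,\xi)$. The map $\varphi_t^\xi$ is $1$-Lipschitz and commutes with every isometry fixing $\xi$. See [BH, II.8].

### Buildings

The following facts are in [KL, §§3.9, 4, 5.1] and [P1].

- **(B1)** Every segment or ray extends to a line. An oriented geodesic has a *type*, read off in any apartment containing it. The type is an orbit of the finite Weyl group in the unit sphere of $\mathbb R^N$. Asymptotic rays have the same type. If geodesics of types $\theta,\theta'$ issue from one point, the cosine of their angle is $\langle a,a'\rangle$ for some $a\in\theta$, $a'\in\theta'$. If the angle is zero, they share an initial segment.
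- **(B2)** Given a point and a segment, some apartment contains the point and an initial part of the segment. Every round sphere in a space of directions is tangent to an apartment.
- **(B3)** The union $P(F)$ of the flats parallel to a $k$-flat $F$ is closed and convex. It splits as $\mathbb R^k\times Y$, where $Y$ is a building of dimension $N-k$.
- **(B4)** Flats have dimension at most $N$. Ultralimits of rescalings of $X$ are buildings of dimension $N$.

We also use the theorem of Caprace–Lytchak [CL, Theorem 1.1]: in a finite-dimensional complete CAT(0) space, a decreasing sequence of nonempty closed convex sets has a common point or a common point at infinity.

### Extending equivariant maps

Suppose $K\subset\tilde M$ is open and $\Gamma K=\tilde M$. Put
$$S(K)=\{\gamma\in\Gamma:\gamma K\cap K\ne\emptyset\}.$$
A map $u:K\to X$ extends to an equivariant map exactly when
$$u(\gamma q)=\rho(\gamma)u(q)\quad\text{whenever } q,\gamma q\in K. \tag{1}$$
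Only elements $\gamma\in S(K)$ occur in (1).

## 3. Nearby geodesics of the same type

The proofs rest on a quantitative use of the angle rigidity in (B1). Related uses of angle rigidity appear in [KL, BDM].

**Lemma 1.** *For every type $\theta$ there is a constant $C$ with the following property. Let $\ell$ be a line of type $\theta$ from $\xi^-$ to $\xi$. Let $c:[0,D]\to X$ be a geodesic of type $\theta$ with*
$$d(c(0),\ell(0))\le\varepsilon,\qquad d(c(D),\ell(D))\le\varepsilon,\qquad D>2C\varepsilon .$$
*Then $c|_{[0,D-C\varepsilon]}$ is part of the ray $[c(0),\xi)$, and $c|_{[C\varepsilon,D-C\varepsilon]}$ is part of a line from $\xi^-$ to $\xi$.*

*Proof.* Choose $\kappa>0$ such that $1-\langle a,a'\rangle\ge\kappa$ for all distinct $a,a'\in\theta$, and put $C=2/\kappa$.

The function $g(t)=b_\xi(c(t))+t$ is convex. By (B1), its right derivative is always either $0$ or at least $\kappa$. So $g$ is constant on some interval $[0,t_0]$ and has slope at least $\kappa$ afterwards. Comparison with $\ell$ gives $g(D)-g(0)\le2\varepsilon$. Hence $t_0\ge D-C\varepsilon$. A geodesic along which $b_\xi$ decreases at unit speed follows the ray to $\xi$. This proves the first claim.

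Apply the same argument to the reversed geodesics, which have type $-\theta$. We obtain two rays, one to $\xi$ and one to $\xi^-$, that overlap along the nondegenerate segment $c([C\varepsilon,D-C\varepsilon])$. They form a local geodesic, hence a line. ∎

**Lemma 2.**

*(a) If $\ell$ is a line ending at $\xi$, then $\varphi^\xi_t(x)\in P(\ell)$ for all $t\ge C\,d(x,\ell(0))$.*

*(b) If $[x,\xi)$ and $[x,\xi')$ have the same initial direction, there is $r>0$ such that $\varphi_t^\xi=\varphi_t^{\xi'}$ on $B(x,r)$ for $0\le t\le r$.*

*Proof.* (a) Apply Lemma 1 to arbitrarily long initial segments of $[x,\xi)$, with $\varepsilon=d(x,\ell(0))$.

(b) The two rays share a segment of some length $D>0$, so they have the same type. Extend $[x,\xi)$ to a line $\ell$ with $\ell(0)=x$, and choose $r$ with $(2C+1)r<D$. For $y\in B(x,r)$, apply Lemma 1 to $c(t)=\varphi^{\xi'}_t(y)$ with $\varepsilon=r$. ∎

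## 4. Existence

We first prove the known case in the generality we need.

**Lemma 3.** *Suppose a finite energy equivariant map exists. If $\Gamma$ fixes no point of $\partial X$, or if $X=\mathbb R$ and $\Gamma$ acts by translations, then a harmonic map exists.*

*Proof.* Let $e$ be the infimum of the energy. Fix a small ball $B\subset\tilde M$ and put $I(u,x)=\int_Bd^2(u,x)$. By the Poincaré inequality there is $R$ such that every equivariant $u$ with $E(u)\le e+1$ satisfies $I(u,x)\le R$ for some $x$. The scalar Poincaré inequality, applied to $d(u,x)$, gives
$$\int_\Omega d^2(u,x)\le c_\Omega\big(E(u)+I(u,x)\big) \tag{2}$$
for every relatively compact $\Omega\subset\tilde M$.

Let $Q_j$ be the closure of the set of $x$ such that $I(u,x)\le R$ for some equivariant $u$ with $E(u)\le e+1/j$. These sets are nonempty and decreasing. They are convex because $E$ is convex and $I$ is jointly convex.

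We claim that $\bigcap_j Q_j\neq\emptyset$. For a translation action on $\mathbb R$, adding constants to $u$ shows that $Q_j=\mathbb R$. In the other case, equivariance gives
$$\operatorname{vol}(B)\,d^2(x,\rho(\gamma)x)\le2\int_{\gamma B}d^2(u,x)+2I(u,x).$$
By (2), each $\rho(\gamma)$ has bounded displacement on $Q_1$, so it fixes $\partial Q_1$ pointwise. Hence $\partial Q_1=\emptyset$, and the claim follows from [CL].

Fix $x\in\bigcap_jQ_j$. The sets of equivariant maps
$$\mathcal A_j=\{u: E(u)\le e+1/j,\ I(u,x)\le R+1\}$$
are nonempty. By (2) there is a positive continuous integrable weight $w$ such that $\mathcal A_1$ is bounded in the complete CAT(0) space $L^2(\tilde M,w\,d\mathrm{vol};X)$. The $\mathcal A_j$ are decreasing, bounded, closed and convex in this space. They therefore have a common element, which has energy $e$. ∎

**Proof of Theorem A.** Let $f$ be a locally Lipschitz equivariant map that is locally constant over the complement of a compact set. It has finite energy. We argue by induction on $N$, the case $N=0$ being trivial. By Lemma 3 we may assume that $\Gamma$ fixes some $\xi\in\partial X$. Write $\varphi_t=\varphi_t^\xi$.

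*Step 1: reduce the dimension.* This step is the standard construction of the transverse building at $\xi$. Choose a line $\ell$ ending at $\xi$, and let $P=P(\ell)=\mathbb R\times Y$. On $P$, the map $\varphi_t$ is the translation $\tau_t$ of the first factor. By Lemma 2(a) we can define
$$\Pi(x)=\tau_{-t}\varphi_t(x)\qquad(t\text{ large}).$$
This is a $1$-Lipschitz retraction $X\to P$, and
$$\varphi_t\Pi(x)=\varphi_t(x)\quad\text{for all }t\ge C\,d(x,\ell(0)). \tag{3}$$

We have $\Pi(x)=\Pi(y)$ exactly when $\varphi_t(x)=\varphi_t(y)$ for large $t$. This relation is $\Gamma$-invariant. So $\rho'(\gamma)=\Pi\circ\rho(\gamma)|_P$ defines an action on $P$ for which $\Pi$ is equivariant. It is an action by $1$-Lipschitz maps, hence by isometries.

Since $\rho'$ commutes with $\tau_t$, it is the product of a translation action on $\mathbb R$ and an isometric action on $Y$. The map $\Pi\circ f$ shows that both are elliptic at the ends. Lemma 3 for $\mathbb R$ and the induction hypothesis for $Y$ give a $\rho'$-harmonic map $v:\tilde M\to P$.

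*Step 2: find a fundamental set with bounded image.* We find an open set $K$ with $\Gamma K=\tilde M$ such that $\rho(S(K))\,v(K)$ is bounded. If $M$ is closed, any relatively compact open $K$ with $\Gamma K=\tilde M$ will do, since $S(K)$ is finite.

Otherwise, choose a compact smooth domain $M_0$ over whose complement $f$ is locally constant. For each of the finitely many components of $M\setminus M_0$, choose a component $Z_i$ of its preimage, with stabilizer $\Gamma_i$. On $Z_i$ the map $\Pi\circ f$ is a constant $x_i$, which is fixed by $\rho'(\Gamma_i)$.

Since $\partial Z_i/\Gamma_i$ is compact, $d(v,x_i)<R_i$ on $\partial Z_i$ for some $R_i$. Compose $v|_{Z_i}$ with the projection onto $\bar B(x_i,R_i)$, and do the same equivariantly on the translates of $Z_i$. This does not increase the energy. So we may assume that $v$ is bounded on each $Z_i$.

Let $K$ be the union of the $Z_i$ and a relatively compact open set whose projection contains $M_0$. Then $v(K)$ and $f(K)$ are bounded. For $\gamma\in S(K)$, the set $\rho(\gamma)f(K)$ meets $f(K)$. So these isometries move a base point a uniformly bounded distance, and $\rho(S(K))\,v(K)$ is bounded.

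*Step 3: lift $v$ without changing its energy.* Choose $t$ so large that (3) holds on the bounded set $\rho(S(K))\,v(K)$. If $q,\gamma q\in K$, then
$$\varphi_tv(\gamma q)=\varphi_t\Pi\rho(\gamma)v(q)=\varphi_t\rho(\gamma)v(q)=\rho(\gamma)\varphi_tv(q).$$
By (1), the map $\varphi_t\circ v|_K=\tau_t\circ v|_K$ extends to a $\rho$-equivariant map $u$. Since $\tau_t$ is an isometry of $P$, we have $E(u)=E(v)$. Every $\rho$-equivariant map $w$ satisfies
$$E(w)\ge E(\Pi\circ w)\ge E(v)=E(u).$$
Thus $u$ is harmonic. ∎

## 5. The uniqueness criterion

**Proposition 4.** *If $u_0\ne u_1$ are harmonic, all the segments $[u_0(q),u_1(q)]$ have the same type.*

*Proof.* For a type $\theta$ put
$$d_\theta(x,y)=\max_{a\in\theta}\langle a,y-x\rangle,$$
computed in an apartment containing $x$ and $y$. Then $d_\theta\le d$. For $x\neq y$, equality holds exactly when $[x,y]$ has type $\theta$.

We first show that $d_\theta$ is convex on $X\times X$. This is a known property of the vector-valued distance [P2], and we include a proof. We have
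$$d_\theta(x,y)=\max\{b_\xi(x)-b_\xi(y):\xi\text{ has type }\theta\}.$$
Indeed, integrating the derivative of $b_\xi$ along $[x,y]$ and using (B1) bounds each term by $d_\theta(x,y)$. A suitable $\xi$ in the boundary of an apartment through $x,y$ gives equality. Consequently $d_\theta$ is Lipschitz and satisfies the triangle inequality.

Fix $x$ and $t\in[0,1]$, and let $H(y)=(1-t)x+ty$. By (B2) and compactness, a segment $[y,z]$ can be cut into finitely many pieces, each lying in an apartment with $x$. On each piece, $H$ multiplies $d_\theta$ by $t$. Since $d_\theta$ is additive along $[y,z]$, the triangle inequality gives $d_\theta(Hy,Hz)\le t\,d_\theta(y,z)$.

Now let $x_t=(1-t)x_0+tx_1$, $y_t=(1-t)y_0+ty_1$ and $z_t=(1-t)x_0+ty_1$. Using the homotheties centred at $x_0$ and at $y_1$, we get
$$d_\theta(x_t,y_t)\le d_\theta(x_t,z_t)+d_\theta(z_t,y_t)\le t\,d_\theta(x_1,y_1)+(1-t)\,d_\theta(x_0,y_0).$$
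This proves convexity.

Next, $G=d_\theta(u_0,u_1)$ is subharmonic. On a small ball, let $g$ be the harmonic function with the same boundary values as $G$. The map $(u_0,u_1,g)$ into $X\times X\times\mathbb R$ solves a Dirichlet problem. Its boundary values lie in the closed convex set $\{(x,y,t):d_\theta(x,y)\le t\}$. Projection onto this set does not increase energy. By uniqueness for the Dirichlet problem, the whole image lies in the set. Thus $G\le g$.

Finally, let $\theta$ be the type of $[u_0(q_0),u_1(q_0)]$ for some $q_0$. Then $G$ is at most the constant $d(u_0,u_1)$, with equality at $q_0$. By the strong maximum principle, equality holds on all of $\tilde M$. ∎

**Proof of Theorem B.** Suppose $u_1\neq u$ is harmonic. Let $V(q)$ be the initial direction of $[u(q),u_1(q)]$. This field is equivariant. Given $q_0$, extend the segment at $q_0$ to a line ending at some $\xi$. By continuity, Proposition 4 and Lemma 1, the segment at every nearby $q$ starts along $[u(q),\xi)$. So $V$ is an asymptotic field.

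Conversely, let $M$ be closed and let $V$ be an equivariant asymptotic field along $u$. Choose finitely many compact sets $K_i\subset\tilde M$ and points $\xi_i\in\partial X$ such that $V$ points to $\xi_i$ on $K_i$, and such that the translates of the interiors of the $K_i$ cover $\tilde M$. Then $V$ points to $\rho(\gamma)\xi_i$ on $\gamma K_i$.

Up to the action of $\Gamma$, only finitely many pairs of these sets meet, and their intersections are compact. By Lemma 2(b) there is a single $t>0$ for which the maps
$$\varphi_t^{\rho(\gamma)\xi_i}\circ u\big|_{\gamma K_i}$$
agree on all overlaps. They define an equivariant map $u'$ with $d(u,u')\equiv t$. Locally $u'$ is $u$ followed by a $1$-Lipschitz map, so $E(u')\le E(u)$. Hence $u'$ is a second harmonic map. ∎

## 6. Proof of Theorem C

### 6.1 Local splitting and the dimension bound

**Proposition 5.** *Let $(u_s)_{|s|\le2\delta}$ be a geodesic in $\mathcal H(\rho)$. Let $q_0\in\tilde M$, and let $\ell$ be a line extending $s\mapsto u_s(q_0)$. Then for $q$ near $q_0$ and $|s|\le\delta$,*
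$$u_s(q)=(h(q)+s,\,y(q))\in\mathbb R\times Y=P(\ell). \tag{4}$$
*The local forms $dh$ define a square-integrable harmonic $1$-form $\omega$ on $M$, which does not change if $\delta$ is decreased. Moreover,*
$$\int_M\langle\omega,d\psi\rangle=0 \tag{5}$$
*for every bounded locally Lipschitz function $\psi$ on $M$ with $d\psi\in L^2$.*

*Proof.* Formula (4) follows from Proposition 4 and the second claim of Lemma 1, with $C\varepsilon<\delta$. It gives
$$d^2(u_s(q),u_0(q'))-d^2(u_0(q),u_0(q'))=s^2+2s\,(h(q)-h(q')).$$
So $dh$ is independent of all choices and is $\Gamma$-invariant. It is square-integrable on $M$ because $|dh|^2$ is at most the energy density of $u_0$.

For small $t$, the map $q\mapsto u_{t\psi(q)}(q)$ is equivariant. By (4), its energy is
$$E(u_0)+2t\int_M\langle\omega,d\psi\rangle+t^2\int_M|d\psi|^2 .$$
Minimality gives (5). In particular, each $h$ is harmonic. ∎

**Proof of C(1).** Let $u$ be the centre of a Euclidean $k$-ball in $\mathcal H(\rho)$. Its $k$ coordinate axes give forms $\omega_1,\dots,\omega_k$. If a linear combination of these forms equals $dg$ on $M$, then (5), applied to the truncations of $g$, gives $dg=0$. So their span injects into $H^1(M;\mathbb R)$ and has dimension at most $b_1(M)$.

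Evaluate the ball at a point $q_0$. By (B1) and (B2), its axes agree near $u(q_0)$ with mutually orthogonal lines $\ell_1,\dots,\ell_k$ in one apartment. These lines span a $k$-flat $F$.

We have $\bigcap_iP(\ell_i)=P(F)$. Indeed, for $i\ge2$, a line parallel to $\ell_i$ that meets $P(\ell_1)=\mathbb R\times Y_1$ lies in a slice $\{t\}\times Y_1$, and one continues by induction in $Y_1$.

By Proposition 5, near $q_0$ we can therefore write
$$u=(h_1,\dots,h_k,y)\in\mathbb R^k\times Y,\qquad dh_i=\omega_i,\qquad \dim Y=N-k.$$
The map $y$ has rank at most $N-k$ almost everywhere. Otherwise, blowing up at a point of metric differentiability would embed a normed space of larger dimension isometrically in an ultralimit of rescalings of $Y$. A CAT(0) normed space is Euclidean, so this contradicts (B4).

Hence $\operatorname{rk}\rho\le b_1(M)+N-k$. Two distinct harmonic maps span a $1$-ball, which gives the last assertion of C(1). ∎

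### 6.2 Maps of rank one

Let $f$ be a locally Lipschitz map from a Riemannian manifold $Z$ to a metric space. Let $d_f(z,z')$ be the infimum of the lengths of $f\circ c$, over Lipschitz paths $c$ from $z$ to $z'$. Let $T_f$ be the metric quotient of $(Z,d_f)$. The following lemma is essentially due to Wenger–Young [WY], and we adapt their argument.

**Lemma 6.** *If $Z$ is simply connected and $f$ has rank at most $1$ almost everywhere, then $T_f$ is an $\mathbb R$-tree.*

*Proof.* Let $g_1,g_2$ be functions on $Z$ that are $1$-Lipschitz for $d_f$. They are locally Lipschitz, and $|dg_i|\le\operatorname{md}f$ almost everywhere. So $dg_1\wedge dg_2=0$, and the form $g_1\,dg_2$ is weakly closed. Hence it has a locally Lipschitz primitive.

This primitive computes the integral of $g_1\,dg_2$ along almost every translate of a Lipschitz path in a chart. By continuity of Stieltjes integrals, it does so along every Lipschitz path. Thus $\int_cg_1\,dg_2$ depends only on the endpoints of $c$.

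Let $c,c'$ be paths from $x$ to $y$, and suppose $f\circ c$ has length at most $d_f(x,y)+\varepsilon$, where $\varepsilon<1$. Take
$$g_1=\min\{1,d_f(\cdot,c')\},\qquad g_2=d_f(x,\cdot).$$
Then $\int_cg_1\,dg_2=\int_{c'}g_1\,dg_2=0$. Let $s$ be arclength along $f\circ c$. The measure $ds-dg_2$ is nonnegative and has mass at most $\varepsilon$. So $\int_cg_1\,ds\le\varepsilon$. Since $g_1$ is $1$-Lipschitz in $s$ and vanishes at both endpoints, $g_1\le\sqrt\varepsilon$ on $c$.

Thus triangles whose sides are $\varepsilon$-almost shortest are $\sqrt\varepsilon$-thin. Fix a base point $o$. Thinness of $oxy$ shows that the distance from $o$ to the side $xy$ is the Gromov product $(x|y)_o$, up to $O(\sqrt\varepsilon)$. Thinness of $xyz$ then gives
$$(x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-O(\sqrt\varepsilon).$$
Letting $\varepsilon\to0$ shows that $T_f$ is $0$-hyperbolic. A connected $0$-hyperbolic metric space is an $\mathbb R$-tree [Ch, §2.4]. ∎

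**Proof of C(2).** The hypothesis gives $\operatorname{Hom}(\Gamma,\mathbb R)=0$, so $b_1(M)=0$. Suppose $u$ is one of two distinct harmonic maps. By C(1), its rank is at most $N-1\le1$. So $T_u$ is an $\mathbb R$-tree with an isometric action of $\Gamma$, and $u$ induces an equivariant $1$-Lipschitz map from its completion to $X$. The completion has a fixed point. Hence $X$ has one too, a contradiction. Existence for closed $M$ is Theorem A. ∎

### 6.3 Trees

Let $M$ be closed and let $\chi:\Gamma\to\mathbb R$ be a nonzero homomorphism. Let $h$ be a harmonic function on $\tilde M$ with $h(\gamma q)=h(q)+\chi(\gamma)$. We use the standard geometric description of the invariant of [BNS]: $[\chi]\in\Sigma^1(\Gamma)$ exactly when there is $L$ such that, for every $c$, any two points of $\{h>c+L\}$ can be joined in $\{h>c\}$.

By the maximum principle and unique continuation, $h$ has no local extrema. Moreover, $h$ is unbounded on every component of $\{h>c\}$. Otherwise, take points of the component at which $h$ approaches its supremum there. Since $h$ is Lipschitz, balls of a fixed radius around these points lie in the component. Translating the points into a compact set and passing to a limit gives a local maximum.

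It follows that
$$[\chi]\in\Sigma^1(\Gamma)\iff\{h>c\}\text{ is connected for every }c. \tag{6}$$

**Proof of C(3), (ii)⇒(i).** Attach a ray at every point of the given tree. The result is a one-dimensional building, still with no fixed point or fixed end. It retracts equivariantly onto the given tree by a $1$-Lipschitz map. So it suffices to treat this building. Existence is Theorem A.

Suppose $u$ is the midpoint of two distinct harmonic maps. By Proposition 5, $u$ is locally of the form $\ell\circ h$, where $\ell$ is a line and $h$ is a primitive of $\omega$ on $\tilde M$. Since there is no fixed point, $h$ is not constant, so its period homomorphism $\chi$ is nonzero. By (ii) and (6), after replacing $h$ by $-h$ if necessary, all the sets $\{h>c\}$ are connected.

For $c>h(q)$, let $A(q,c)$ be the component of $\{h<c\}$ containing $q$. Its complement is connected. Indeed, the complement consists of the connected set $\{h\ge c\}=\overline{\{h>c\}}$ and the other components of $\{h<c\}$, whose closures all meet that set.

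A simply connected manifold is unicoherent: two closed connected sets that cover it have connected intersection. Therefore $\partial A(q,c)$ is connected. On this set $h=c$, so $u$ is locally constant on it, hence constant. Call its value $r_q(c)$.

We claim that $r_q$ is a geodesic. Take a connected neighbourhood $U$ of a point of $\partial A(q,c)$ on which $u=\ell\circ h$. It contains a point of $A(q,c)$ and a point where $h>c$. For $c'$ near $c$, the first point lies in $A(q,c')$ and the second does not. So $U$ meets $\partial A(q,c')$, and $r_q(c')=\ell(c')$. Thus $r_q$ is a local geodesic, hence a geodesic.

For any $q,q'$ we have $r_q(c)=r_{q'}(c)$ when $c$ is large. Also $\rho(\gamma)r_q(c)=r_{\gamma q}(c+\chi(\gamma))$. So the common end of these rays is fixed by $\Gamma$, a contradiction.

**Proof of (i)⇒(ii).** Suppose neither $[\chi]$ nor $[-\chi]$ lies in $\Sigma^1(\Gamma)$. Put
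$$Z=\tilde M\times(-1,1),\qquad f(q,s)=h(q)+s,$$
and let $T$ be the completion of the tree $T_f$. This is the Reeb graph smoothing of [dSMP]. The function $f$ descends to a $1$-Lipschitz function on $T$ with $f(\gamma x)=f(x)+\chi(\gamma)$. In particular, $\Gamma$ fixes no point of $T$.

Let $u_s(q)$ be the class of $(q,s)$. For $q'$ near $q$, a path in a level set of $f$ joins $(q',s)$ to $(q,s+h(q')-h(q))$. Hence $d(u_s(q),u_s(q'))=|h(q)-h(q')|$. For every equivariant map $w$ into $T$,
$$E(u_s)=E(h)\le E(f\circ w)\le E(w).$$
So the $u_s$ are harmonic. They are distinct because $f\circ u_s=h+s$.

It remains to exclude a fixed end $\xi$. An element $\gamma$ with $\chi(\gamma)\ne0$ is hyperbolic, and $\xi$ would be an end of its axis. So $f$ tends to $+\infty$ or to $-\infty$ along rays to $\xi$. By symmetry, assume the former. The translates of a bounded set cover $T$, so there is $L$ such that $f\ge f(x)-L$ on $[x,\xi)$ for all $x$. Since $[x,y]\subset[x,\xi)\cup[y,\xi)$, we get
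$$f\ge\min\{f(x),f(y)\}-L\quad\text{on }[x,y]. \tag{7}$$

By (6), some set $\{h>c\}$ is disconnected. Choose $q,q'$ in different components of it, with $h(q),h(q')>c+L+1$. Every path in $Z$ from $(q,0)$ to $(q',0)$ contains a point where $f<c+1$. In a tree, almost shortest paths stay close to the geodesic. Hence $f\le c+1$ somewhere on $[u_0(q),u_0(q')]$. This contradicts (7). So there is no fixed end, and (i) fails. ∎

## 7. Counterexamples

Write $\rho_j\to\rho$ if, for every $\gamma\in\Gamma$ and every ball in $X$, the isometries $\rho_j(\gamma)$ and $\rho(\gamma)$ agree on that ball for all large $j$. In $SL_n(\mathbb Q_p)$, pointwise stabilizers of balls are open. So for that group this follows from ordinary convergence of representations.

**Proposition 7.** *Let $M$ be closed and let $\rho_j\to\rho$. Every bounded subset of $\mathcal H(\rho)$ embeds isometrically in $\mathcal H(\rho_j)$ for all large $j$.*

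*Proof.* Take a relatively compact open set $K$ with $\Gamma K=\tilde M$. Then $S(K)$ is finite. Choose $x$ and $R$ so that all maps in the given subset send $K$ into $B(x,R-1)$.

For large $j$, the isometries $\rho_j(\gamma)$ and $\rho(\gamma)$ agree on $B(x,R)$ for all $\gamma\in S(K)$. By (1), restriction to $K$ then identifies the $\rho$-equivariant and the $\rho_j$-equivariant maps that send $K$ into $B(x,R)$. This identification preserves energy and distances.

Let $u'$ correspond to a map $u$ in the given subset. Let $w$ be a $\rho_j$-harmonic map, which exists by Theorem A. For small $t>0$, the map $(1-t)u'+tw$ sends $K$ into $B(x,R)$. Since $u$ is minimizing,
$$E(u')=E(u)\le E((1-t)u'+tw)\le(1-t)E(u')+tE(w).$$
So $E(u')\le E(w)$, and $u'$ is harmonic. ∎

**Proof of Theorem D.** In cases (1) and (2) we choose an isometry $a$ that translates an apartment $F$, and isometries $g_j\to1$. Compose the surjection $\Gamma\to F_2$ with the homomorphism sending the free generators to $(a,g_j)$, and call the result $\rho_j$. Define $\rho$ in the same way from $(a,1)$. Then $\rho_j\to\rho$.

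A $\rho$-harmonic map into $F$ is harmonic as a map into $X$, because projection onto $F$ is equivariant and $1$-Lipschitz. Its translates form a copy of $\mathbb R^N$ in $\mathcal H(\rho)$. By Proposition 7, $\mathcal H(\rho_j)$ contains a Euclidean $N$-ball for large $j$. It remains to choose $a$ and $g_j$ so that $\rho_j$ is minimal and has no fixed point at infinity.

*Case (1).* Let $a$ be an automorphism that translates a line $\ell$ by one edge, the vertices of $\ell$ being $\ell(i)$, $i\in\mathbb Z$. Let $g_j$ be an automorphism that is the identity on the component of $X\setminus\{\ell(-j),\ell(j)\}$ containing $\ell(0)$, and that permutes transitively the remaining branches at each of $\ell(\pm j)$. Then $g_j\to1$.

Every neighbour of $\ell(j)$ lies in the $\langle a,g_j\rangle$-orbit of $\ell(j)$. So this group is transitive on vertices. A nonempty closed invariant convex set contains the axis of $a$, and hence contains all vertices. Thus the action is minimal. Finally, $a$ fixes only the two ends of $\ell$, and $g_j$ moves both.

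*Case (2).* The group $SL_n(\mathbb Q_p)$ fixes no point at infinity. It acts cocompactly on a geodesically complete space, hence minimally [BH, II.6.20]. Both properties pass to dense subgroups, so it suffices to make $\langle a,g_j\rangle$ dense.

Choose integers $k_1,\dots,k_n$ with sum $0$ such that the differences $k_i-k_{i+1}$ are positive and distinct. For $j\geq2$ put
$$a=\operatorname{diag}(p^{k_1},\dots,p^{k_n}),\qquad A=E_{12}+\dots+E_{n-1,n}+E_{n1},\qquad g_j=\exp(p^jA).$$
The closure $H$ of $\langle a,g_j\rangle$ is a $p$-adic Lie subgroup. Its Lie algebra contains $A$ and is invariant under $\operatorname{Ad}a$. The $n$ summands of $A$ are eigenvectors of $\operatorname{Ad}a$ with distinct eigenvalues, none of absolute value $1$.

So each summand $E$ lies in the Lie algebra, and $H$ contains $1+tE$ for small $t$. Conjugating by powers of $a$ gives $1+tE\in H$ for all $t\in\mathbb Q_p$. These root groups generate $SL_n(\mathbb Q_p)$.

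*Case (3).* The elementary group $EL_3(\mathbb Z\langle x,y\rangle)$ over the free ring on two generators has property (T) [EJ]. It is therefore a quotient of a finitely presented group $\Gamma$ with property (T) [Sh, Theorem 6.7]. Let $M$ be any closed Riemannian manifold with fundamental group $\Gamma$.

Consider the ring homomorphisms into $M_2(\mathbb Q_p)$ given by
$$x\mapsto p^{-1}E_{11},\qquad y\mapsto p^j(E_{12}+E_{21}).$$
They induce representations $\rho_j:\Gamma\to SL_6(\mathbb Q_p)$. The closure of the image ring contains $\mathbb Q_pE_{11}$, hence also $\mathbb Q_pE_{12}$ and $\mathbb Q_pE_{21}$. So it is all of $M_2(\mathbb Q_p)$. The closure of $\rho_j(\Gamma)$ thus contains all block elementary matrices, and these generate $SL_6(\mathbb Q_p)$. As in case (2), $\rho_j$ is minimal and has no fixed point at infinity.

The limit $\rho$, given by $y\mapsto0$, preserves a three-dimensional subspace of $\mathbb Q_p^6$. So it fixes some $\xi\in\partial X$. By Theorem A it has a harmonic map $u$, and the maps $\varphi_t^\xi\circ u$ form a ray in $\mathcal H(\rho)$. By Proposition 7, $\mathcal H(\rho_j)$ contains a nondegenerate segment for large $j$. ∎

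## References

- **[BBT]** B. Bakker, Y. Brunebarbe, J. Tsimerman, *The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms*, arXiv:2408.16441.
- **[BDM]** C. Breiner, B. Dees, C. Mese, *Harmonic maps into Euclidean buildings and non-Archimedean superrigidity*, arXiv:2408.02783.
- **[BH]** M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- **[BNS]** R. Bieri, W. Neumann, R. Strebel, *A geometric invariant of discrete groups*, Invent. Math. 90 (1987).
- **[CH]** J. Chen, S. He, *On the non-Archimedean Hitchin map for $\mathrm{SL}_2(F)$*, arXiv:2511.03469.
- **[Ch]** I. Chiswell, *Introduction to $\Lambda$-trees*, World Scientific, 2001.
- **[CL]** P.-E. Caprace, A. Lytchak, *At infinity of finite-dimensional CAT(0) spaces*, Math. Ann. 346 (2010).
- **[DDW]** G. Daskalopoulos, S. Dostoglou, R. Wentworth, *On the Morgan–Shalen compactification of the $SL(2,\mathbb C)$ character varieties of surface groups*, arXiv:math/9810034.
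- **[DeM]** Y. Deng, C. Mese, *Existence and unicity of pluriharmonic maps to Euclidean buildings and applications*, arXiv:2410.07871.
- **[DM]** G. Daskalopoulos, C. Mese, *Uniqueness of equivariant harmonic maps to symmetric spaces and buildings*, arXiv:2111.11422.
- **[dSMP]** V. de Silva, E. Munch, A. Patel, *Categorified Reeb graphs*, Discrete Comput. Geom. 55 (2016).
- **[DW]** G. Daskalopoulos, R. Wentworth, *Harmonic maps and Teichmüller theory*, arXiv:math/0604403.
- **[EJ]** M. Ershov, A. Jaikin-Zapirain, *Property (T) for noncommutative universal lattices*, Invent. Math. 179 (2010).
- **[GS]** M. Gromov, R. Schoen, *Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHÉS 76 (1992).
- **[Ha]** P. Hartman, *On homotopic harmonic maps*, Canad. J. Math. 19 (1967).
- **[HV]** P. de la Harpe, A. Valette, *La propriété (T) de Kazhdan pour les groupes localement compacts*, Astérisque 175 (1989).
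- **[Ki]** B. Kirchheim, *Rectifiable metric spaces: local structure and regularity of the Hausdorff measure*, Proc. Amer. Math. Soc. 121 (1994).
- **[KL]** B. Kleiner, B. Leeb, *Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings*, Publ. Math. IHÉS 86 (1997).
- **[KS1]** N. Korevaar, R. Schoen, *Sobolev spaces and harmonic maps for metric space targets*, Comm. Anal. Geom. 1 (1993).
- **[KS2]** N. Korevaar, R. Schoen, *Global existence theorems for harmonic maps to non-locally compact spaces*, Comm. Anal. Geom. 5 (1997).
- **[Me]** C. Mese, *Uniqueness theorems for harmonic maps into metric spaces*, Commun. Contemp. Math. 4 (2002).
- **[P1]** A. Parreau, *Immeubles affines: construction par les normes et étude des isométries*, Contemp. Math. 262 (2000).
- **[P2]** A. Parreau, *La distance vectorielle dans les immeubles affines et les espaces symétriques*, preprint.
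- **[Sh]** Y. Shalom, *Rigidity of commensurators and irreducible lattices*, Invent. Math. 141 (2000).
- **[WY]** S. Wenger, R. Young, *Lipschitz homotopy groups of the Heisenberg groups*, Geom. Funct. Anal. 24 (2014).
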